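\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\L{{\bf L}}
\def\1{{\bf 1}}
\def\sH{{\cal H}}
\def\eps{\varepsilon}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\title{\Large\bf A Short Proof of the Uniform Boundary Harnack Principle\\
for Rotationally Symmetric L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the uniform boundary Harnack principle of Kim, Song and
Vondra\v{c}ek in arbitrary open sets. Its only probabilistic ingredients are the
strong Markov property, Dynkin's formula and the Ikeda--Watanabe formula.
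\end{abstract}

\section{Introduction}

A boundary Harnack principle says that nonnegative harmonic functions which vanish
outside an open set near a boundary point all decay there at the same rate. It is
called uniform when the constant depends neither on the set nor on the scale.

For rotationally symmetric stable processes the principle is due to Bogdan \cite{B}
in Lipschitz domains and to Song and Wu \cite{SW} in more general sets, and the
uniform version is due to Bogdan, Kulczycki and Kwa\'snicki \cite{BKK}. Kim, Song
and Vondra\v{c}ek \cite{KSV} carried the uniform version over to the L\'evy processes
described below. Their proof goes through estimates of the Poisson kernel of a ball.
It draws on one-dimensional fluctuation theory, on the interior Harnack inequality,
and on the fact that the exit distribution of a Lipschitz set does not charge its
boundary.

Other approaches have appeared since. Bogdan, Kumagai and Kwa\'snicki \cite{BKuK}
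reduced the principle to a local supremum estimate. They proved that estimate, under
a duality assumption and a Green function bound, by stopping the process gradually
with a multiplicative functional. Grzywny and Kwa\'snicki \cite{GK} obtained a
supremum estimate by averaging when the process is isotropic and unimodal; the
processes of \cite{KSV} need not be unimodal. Ros-Oton and Serra \cite{RS} gave a
short analytic argument for stable-like kernels, which quotes the supremum estimate
from Caffarelli and Silvestre \cite[Theorem 5.1]{CS2} and gives a constant depending
on the set. Cao and Chen \cite{CC} proved the uniform principle for a much wider
class of processes on metric measure spaces. They need no Green function or Poisson
kernel estimates, and obtain their key exit probability estimate by the box method.

The aim of this paper is to derive the theorem of \cite{KSV}, in full, from an
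estimate of a single exit from a small ball. We first describe the setting.
Let $d\ge1$, and let $\phi\not\equiv0$ be the Laplace exponent of a subordinator.
Suppose that $\phi$ is a complete Bernstein function with the following property.

\medskip\noindent
{\bf (H):} For some $\delta_1,\delta_2\in(0,1)$ and $a_1,a_2,R_0>0$,
$$
a_1K^{\delta_1}\phi(\lambda)\le\phi(K\lambda)\le a_2K^{\delta_2}\phi(\lambda),
\qquad K\ge1,\ \lambda\ge R_0^{-2}.
$$
The upper bound rules out a drift, so
$\phi(\lambda)=\int_0^\infty(1-e^{-\lambda t})\mu(t)\,dt$ with $\mu$ completely
monotone. The corresponding subordinate Brownian motion has L\'evy density $j(|y|)$,
where $j$ is the positive decreasing function
\begin{equation}\label{e:j}
j(s)=\int_0^\infty(4\pi t)^{-d/2}e^{-s^2/(4t)}\mu(t)\,dt,\qquad s>0.
\end{equation}
Let $X$ be a purely discontinuous rotationally symmetric L\'evy process in $\R^d$
whose L\'evy density $J_X$ is continuous off the origin and satisfies, for some
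$\gamma>1$,
\begin{equation}\label{e:J}
\gamma^{-1}j(|y|)\le J_X(y)\le\gamma j(|y|),\qquad y\ne0.
\end{equation}

For an open set $D$ put $\tau_D=\inf\{t\ge0:X_t\notin D\}$. A Borel function
$u:\R^d\to[0,\infty)$ is \emph{regular harmonic} in a bounded open set $U$ if
$u(x)=\E_x[u(X_{\tau_U})]$ for $x\in U$. By the strong Markov property, it is then
regular harmonic in every open subset of $U$. An open set $D$ is Greenian if $X$
killed on leaving $D$ is transient. Such a set has a Green function $G_D$, and its
Poisson kernel is
\begin{equation}\label{e:K}
K_D(x,y)=\int_DG_D(x,z)J_X(y-z)\,dz=\E_x\int_0^{\tau_D}J_X(y-X_t)\,dt,
\qquad x\in D,\ y\in\overline D^{\,c}.
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{KSV}}]\label{t:main}
Under the above assumptions there is $c=c(\phi,\gamma,d)>0$ such that the following
hold for all $z_0\in\R^d$, all $r\in(0,1)$ and all open sets $D\subset\R^d$.
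\begin{itemize}
\item[(i)] If $u,v\ge0$ are regular harmonic in $D\cap B(z_0,r)$ and vanish on
$B(z_0,r)\setminus D$, then
$$
u(x)v(y)\le c\,u(y)v(x),\qquad x,y\in D\cap B(z_0,r/2).
$$
Unless $v$ vanishes identically on $D\cap B(z_0,r/2)$, it is strictly positive there,
so that $u(x)/v(x)\le c\,u(y)/v(y)$.
\item[(ii)] If $D$ is Greenian, $x_1,x_2\in D\cap B(z_0,r/2)$ and
$y_1,y_2\in\overline D^{\,c}\setminus B(z_0,r)$, then
$$
K_D(x_1,y_1)K_D(x_2,y_2)\le c\,K_D(x_1,y_2)K_D(x_2,y_1).
$$
\end{itemize}
\end{thm}

Here is the idea. Start $X$ at $x$ and stop it when it leaves $D\cap B(x,\rho)$.
Among the paths that end outside $B(x,\rho)$, a fixed proportion end outside
$B(x,2\rho)$, and their contribution to $u(x)$ is controlled by an integral of $u$.
The supremum of $u$ over $B(x,2\rho)$ therefore enters the bound for $u(x)$ with a
coefficient \emph{strictly less than one}, and it can be absorbed. The resulting
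supremum estimate, fed back into the same decomposition, gives both bounds in an
approximate factorization of $u$.

Several ingredients are borrowed. Approximate factorization as a route to the theorem
comes from \cite{BKK}. The splitting into near and far exits, and the bound on an
escape probability by a mean exit time, are as in \cite[Lemmas 3.1 and 3.2]{BKuK};
that is the argument closest to ours. Weighting a supremum by a power of the distance
to the boundary is a classical device, used for nonlocal equations in
\cite{CS1,CS2}; a related iteration appears in Bass and Levin \cite{BL}. What we add
is that the near--far splitting by itself proves the supremum estimate, which is the
difficult step in \cite{BKuK} and the imported one in \cite{RS}. No Harnack
inequality, Green function bound, regularized Poisson kernel or box method is needed.

Section 2 contains two estimates of $j$ and the two classical formulas that we use.
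Section 3 treats one exit from a small ball, and Section 4 proves Theorem
\ref{t:main}. Section 5 records where the hypotheses enter.

The letters $c,c_1,c_2,\ldots$ denote positive constants which may change between
statements, while $C_0,C,\theta$ and $\eps$ are fixed once chosen. All of them depend
only on $\phi$, $\gamma$ and $d$. We write $|A|$ for the Lebesgue measure of $A$.

\section{Preliminaries}

We measure the intensity of jumps at scale $\rho>0$ by Pruitt's function \cite{P},
$$
h(\rho)=\int_{\R^d}\Big(1\wedge\frac{|y|^2}{\rho^2}\Big)j(|y|)\,dy .
$$
Directly from this definition and the monotonicity of $j$,
\begin{equation}\label{e:h}
(\rho/r)^2h(\rho)\le h(r)\le h(\rho)\quad\text{and}\quad r^dj(r)\le c\,h(r),
\qquad0<\rho\le r.
\end{equation}
The next two lemmas are versions of known estimates (see \cite[Section 2]{KSV}).
We prove them directly.

\begin{lemma}\label{l:h}
There is $c$ such that $h(\rho)\le c\,\rho^dj(4\rho)$ for $0<\rho\le1$.
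\end{lemma}

\pf We use the inequalities $\frac12(1\wedge a)\le1-e^{-a}\le1\wedge a$, $a\ge0$.
The Gaussian density in \eqref{e:j} has second moment $2dt$, so
$$
h(\rho)\le\int_0^\infty\big(1\wedge2dt\rho^{-2}\big)\mu(t)\,dt\le4d\,\phi(\rho^{-2}).
$$
Fix $K>1\vee R_0^2$ with $2a_2K^{\delta_2-1}+2a_1^{-1}K^{-\delta_1}\le\frac12$.
Put $\lambda=K(R_0\rho)^{-2}$ and $T=[1/(K\lambda),K/\lambda]$. Splitting the integral
for $\phi(\lambda)$ at the endpoints of $T$, and then applying {\bf (H)}, we get
$$
\phi(\lambda)\le\frac2K\phi(K\lambda)+\int_T\mu(t)\,dt+2\phi(\lambda/K)
\le\frac12\phi(\lambda)+\int_T\mu(t)\,dt .
$$
Hence $\phi(\rho^{-2})\le\phi(\lambda)\le2\int_T\mu(t)\,dt$. On $T$ the ratio
$t/\rho^2$ lies between $R_0^2/K^2$ and $R_0^2$, so \eqref{e:j} gives
$j(4\rho)\ge c_1\rho^{-d}\int_T\mu(t)\,dt$. \qed

\begin{lemma}\label{l:j}
There is $c$ such that $j(s)\le c\,(1\vee\frac rs)^{d+2}j(s+2r)$ for $s>0$ and
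$0<r\le1$.
\end{lemma}

\pf If $s\le1$, put $R=s\vee r$. Since $s+2r\le4R$, \eqref{e:h} and Lemma \ref{l:h}
give
$$
s^{d+2}j(s)\le c_1s^2h(s)\le c_1R^2h(R)\le c_2R^{d+2}j(s+2r).
$$
To treat $s>1$, substitute $t=sw$ in \eqref{e:j}:
$$
g(s):=s^{d/2-1}j(s)=\int_0^\infty(4\pi w)^{-d/2}e^{-s/(4w)}\mu(sw)\,dw .
$$
By Bernstein's theorem $\mu$ is the Laplace transform of a positive measure. Then so
is $g$, and $\log g$ is convex by H\"older's inequality. Thus
$g(s)/g(s+2)\le g(1)/g(3)$ for $s>1$, whence $j(s)\le c_3j(s+2)\le c_3j(s+2r)$. \qed

Let $V$ be open and $x\in V$. The Ikeda--Watanabe formula \cite{IW}, a case of the
L\'evy system formula, states that for Borel $f\ge0$ vanishing on $\overline V$,
\begin{equation}\label{e:IW}
\E_x[f(X_{\tau_V});\tau_V<\infty]
=\E_x\int_0^{\tau_V}\!\!\int_{\R^d}f(y)J_X(y-X_t)\,dy\,dt .
\end{equation}
Dynkin's formula \cite[(5.8)]{Dy} states that if $\E_x[\tau_V]<\infty$ and
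$f\in C_c^\infty(\R^d)$, then
\begin{equation}\label{e:Dy}
\E_x[f(X_{\tau_V})]-f(x)=\E_x\int_0^{\tau_V}\L f(X_t)\,dt .
\end{equation}
Here $\L$ is the generator of $X$. By \cite[Theorem 31.5]{Sa} and symmetry,
$$
\L f(z)=\frac12\int_{\R^d}\big(f(z+y)+f(z-y)-2f(z)\big)J_X(y)\,dy .
$$

\section{Exit Distribution Estimates}

\begin{lemma}\label{l:exit}
There is $C_0>1$ with the following property. If $0<\rho\le1$, $V$ is open,
$x\in V\subset B(x,\rho)$ and $\tau=\tau_V$, then $0<\E_x[\tau]<\infty$ and
$$
C_0^{-1}h(\rho)\E_x[\tau]\le\P_x(|X_\tau-x|\ge2\rho)\le\P_x(|X_\tau-x|\ge\rho)
\le C_0h(\rho)\E_x[\tau].
$$
\end{lemma}

\pf Right continuity of the paths gives $\E_x[\tau]>0$. A jump from a point of $V$
with length between $3\rho$ and $4\rho$ lands outside $B(x,2\rho)$. By \eqref{e:J}
and Lemma \ref{l:h}, such jumps have intensity at least
$c_1\rho^dj(4\rho)\ge c_2h(\rho)$. So \eqref{e:IW} with $f=\1_{B(x,2\rho)^c}$ yields
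both $\E_x[\tau]<\infty$ and the first inequality.

For the last inequality fix $f_0\in C_c^\infty(B(0,1))$ with $0\le f_0\le1=f_0(0)$,
and let $f(z)=f_0((z-x)/\rho)$. Then
$|f(z+y)+f(z-y)-2f(z)|\le c_3(1\wedge|y|^2\rho^{-2})$, so $|\L f|\le c_4h(\rho)$.
By \eqref{e:Dy},
$$
\P_x(|X_\tau-x|\ge\rho)\le f(x)-\E_x[f(X_\tau)]\le c_4h(\rho)\E_x[\tau].
$$
\qed

By translation invariance we take $z_0=0$ from now on. Fix $r\in(0,1)$ and an open
set $D$, and write $B=B(0,r)$ and $U=D\cap B$. Let $\sH$ be the class of nonnegative
functions that are regular harmonic in $U$ and vanish on $B\setminus U$. For Borel
$f\ge0$, $x\in U$ and $0<\rho\le1$ define
$$
\Lambda(f)=\frac1{h(r)}\int_{\R^d}f(y)j(|y|+r)\,dy,\qquad
p_\rho(x)=\P_x\big(|X_{\tau_{U\cap B(x,\rho)}}-x|\ge\rho\big).
$$
Note that $\Lambda(f)<\infty$ for bounded $f$, and that $p_\rho(x)>0$ by Lemma
\ref{l:exit}.

\begin{lemma}\label{l:step}
There are $\theta\in(0,1)$ and $c$ such that, whenever $u\in\sH$, $x\in U$ and
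$B(x,2\rho)\subset B$,
\begin{align}
u(x)&\le p_\rho(x)\Big(\theta\sup_{B(x,2\rho)}u+c\,(r/\rho)^{d+2}\Lambda(u)\Big),
\label{e:up}\\
u(x)&\ge c^{-1}(\rho/r)^2\,p_\rho(x)\,\Lambda\big(u\1_{B(x,2\rho)^c}\big).
\label{e:low}
\end{align}
\end{lemma}

\pf Let $V=U\cap B(x,\rho)$ and $\tau=\tau_V$. If $|X_\tau-x|<\rho$, then
$X_\tau\in B\setminus U$ and so $u(X_\tau)=0$. Therefore
$$
u(x)=\E_x[u(X_\tau);\rho\le|X_\tau-x|<2\rho]+\E_x[u(X_\tau);|X_\tau-x|\ge2\rho]
=:I+II .
$$
The probabilities of the two events add up to $p_\rho(x)$, and by Lemma \ref{l:exit}
the second is at least $C_0^{-2}p_\rho(x)$. With $\theta=1-C_0^{-2}$ we obtain
$$
0\le I\le\theta\,p_\rho(x)\sup_{B(x,2\rho)}u .
$$
If $z\in V$ and $|y-x|\ge2\rho$, then $s=|y-z|$ satisfies
$\rho\le s\le|y|+r\le s+2r$. By \eqref{e:J}, the monotonicity of $j$ and Lemma
\ref{l:j},
$$
\gamma^{-1}j(|y|+r)\le J_X(y-z)\le c_1(r/\rho)^{d+2}j(|y|+r).
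$$
Inserting this in \eqref{e:IW} gives
$$
\gamma^{-1}h(r)\E_x[\tau]\,\Lambda\big(u\1_{B(x,2\rho)^c}\big)\le II
\le c_1(r/\rho)^{d+2}h(r)\E_x[\tau]\,\Lambda(u).
$$
Finally, $C_0^{-1}(\rho/r)^2p_\rho(x)\le h(r)\E_x[\tau]\le C_0p_\rho(x)$ by
\eqref{e:h} and Lemma \ref{l:exit}. \qed

\section{Uniform Boundary Harnack Principle}

We first apply \eqref{e:up} with the trivial bound $p_\rho\le1$.

\begin{lemma}\label{l:sup}
There is $c$ such that $u\le c\,\Lambda(u)$ on $B(0,3r/4)$ for every bounded
$u\in\sH$.
\end{lemma}

\pf Put $\delta(x)=1-|x|/r$ and $M=\sup_{x\in B}\delta(x)^{d+2}u(x)<\infty$. Choose
$\eta\in(0,1)$, depending only on $\theta$ and $d$, with
$\theta_1:=\theta(1-\eta)^{-d-2}<1$. Given $x\in U$, let $\rho=\eta r\delta(x)/2$.
Then $B(x,2\rho)\subset B$, and $\delta\ge(1-\eta)\delta(x)$ on $B(x,2\rho)$. So
\eqref{e:up} gives
$$
\delta(x)^{d+2}u(x)\le\theta_1M+c_1(2/\eta)^{d+2}\Lambda(u).
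$$
Since $u=0$ on $B\setminus U$, it follows that $M\le\theta_1M+c_2\Lambda(u)$, that is,
$M\le c_2(1-\theta_1)^{-1}\Lambda(u)$. It remains to note that $\delta\ge1/4$ on
$B(0,3r/4)$. \qed

Keeping the factor $p_\rho$ now gives the approximate factorization.

\begin{prop}\label{p:fact}
There are $\eps\in(0,1/8]$ and $C>1$ such that, for every $u\in\sH$,
\begin{equation}\label{e:fact}
C^{-1}p_{\eps r}(x)\Lambda(u)\le u(x)\le C\,p_{\eps r}(x)\Lambda(u),
\qquad x\in U\cap B(0,r/2).
\end{equation}
\end{prop}

\pf Suppose first that $u$ is bounded. For $\eps\le1/8$ we have
$B(x,2\eps r)\subset B(0,3r/4)$, so Lemma \ref{l:sup} and \eqref{e:h} give
$$
\Lambda\big(u\1_{B(x,2\eps r)}\big)
\le\frac{j(r)}{h(r)}\,|B(x,2\eps r)|\sup_{B(0,3r/4)}u\le c_1\eps^d\Lambda(u),
$$
with $c_1$ independent of $\eps$. Fix $\eps\le1/8$ with $c_1\eps^d\le1/2$ and take
$\rho=\eps r$. Then $\Lambda(u\1_{B(x,2\rho)^c})\ge\Lambda(u)/2$, and \eqref{e:low}
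gives the lower bound. The upper bound follows from \eqref{e:up} and Lemma
\ref{l:sup}.

For general $u\in\sH$ let $u_n(x)=\E_x[(u\wedge n)(X_{\tau_U})]$, $x\in\R^d$. This
function is bounded and equals $u\wedge n$ off $U$, so it belongs to $\sH$. By
monotone convergence $u_n\uparrow u$ everywhere and
$\Lambda(u_n)\uparrow\Lambda(u)$. Hence \eqref{e:fact} passes from $u_n$ to $u$. \qed

\noindent{\bf Proof of Theorem \ref{t:main}.}
(i) By \eqref{e:fact}, for $x,y\in D\cap B(0,r/2)$,
$$
u(x)v(y)\le C^2p_{\eps r}(x)p_{\eps r}(y)\Lambda(u)\Lambda(v)\le C^4u(y)v(x).
$$
Also by \eqref{e:fact}, on this set $v$ is strictly positive if $\Lambda(v)>0$, and
identically zero otherwise.

(ii) Fix $y\in\overline D^{\,c}\setminus B$. Let
$\rho=1\wedge\frac12{\rm dist}(y,D)$ and $A=B(y,\rho)\setminus B$. Then $|A|>0$, and
$A$ is disjoint from $\overline D\cup B$. The function
$$
u_y(x)=|A|^{-1}\P_x(\tau_D<\infty,\ X_{\tau_D}\in A),\qquad x\in\R^d,
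$$
vanishes on $B\setminus D$, and by the strong Markov property it belongs to $\sH$.
For $z\in D$ and $y'\in A$, the distances $|y-z|$ and $|y'-z|$ are at least $\rho$
and differ by at most $\rho$. By \eqref{e:J} and Lemma \ref{l:j} with $\rho$ in place
of $r$, we have $c_1^{-1}\le J_X(y'-z)/J_X(y-z)\le c_1$. Comparing \eqref{e:IW} for
$V=D$ and $f=\1_A$ with \eqref{e:K}, we find
$$
c_1^{-1}K_D(x,y)\le u_y(x)\le c_1K_D(x,y),\qquad x\in D.
$$
Part (i), applied to $u_{y_1}$ and $u_{y_2}$, now gives (ii) with $c=(c_1C)^4$. \qed

\section{Remarks on {\bf (H)}}

Condition {\bf (H)} was used only to prove Lemma \ref{l:h}, and the complete
monotonicity of $\mu$ only to show that $j(s)\le c\,j(s+2)$ for $s>1$. The continuity
of $J_X$ played no role, and of rotational symmetry we used only the symmetry of $X$
under $y\mapsto-y$. The proof therefore applies to every symmetric purely
discontinuous L\'evy process satisfying \eqref{e:J} with a positive decreasing $j$
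that has these two properties. We claim no novelty for this extension, since more
general results are in \cite{CC}. That paper also covers processes, such as geometric
stable processes, for which Lemma \ref{l:h} fails.

\begin{thebibliography}{99}

\bibitem{BL} R. F. Bass and D. A. Levin, Harnack inequalities for jump processes.
{\it Potential Anal.} {\bf 17} (2002), 375--388.

\bibitem{B} K. Bogdan, The boundary Harnack principle for the fractional Laplacian.
{\it Studia Math.} {\bf 123} (1997), 43--80.

\bibitem{BKK} K. Bogdan, T. Kulczycki and M. Kwa\'snicki, Estimates and structure of
$\alpha$-harmonic functions. {\it Probab. Theory Related Fields} {\bf 140} (2008),
345--381.

\bibitem{BKuK} K. Bogdan, T. Kumagai and M. Kwa\'snicki, Boundary Harnack inequality
for Markov processes with jumps. {\it Trans. Amer. Math. Soc.} {\bf 367} (2015),
477--517. arXiv:1207.3160.

\bibitem{CS1} L. Caffarelli and L. Silvestre, Regularity theory for fully nonlinear
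integro-differential equations. {\it Comm. Pure Appl. Math.} {\bf 62} (2009),
597--638.

\bibitem{CS2} L. Caffarelli and L. Silvestre, The Evans--Krylov theorem for nonlocal
fully nonlinear equations. {\it Ann. of Math.} {\bf 174} (2011), 1163--1187.

\bibitem{CC} S. Cao and Z.-Q. Chen, Uniform boundary Harnack principle for non-local
operators on metric measure spaces. arXiv:2410.20719 (2024).

\bibitem{Dy} E. B. Dynkin, {\it Markov Processes, Vol. I}. Springer, Berlin, 1965.

\bibitem{GK} T. Grzywny and M. Kwa\'snicki, Potential kernels, probabilities of
hitting a ball, harmonic functions and the boundary Harnack inequality for unimodal
L\'evy processes. {\it Stochastic Process. Appl.} {\bf 128} (2018), 1--38.
arXiv:1611.10304.

\bibitem{IW} N. Ikeda and S. Watanabe, On some relations between the harmonic measure
and the L\'evy measure for a certain class of Markov processes.
{\it J. Math. Kyoto Univ.} {\bf 2} (1962), 79--95.

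\bibitem{KSV} P. Kim, R. Song and Z. Vondra\v{c}ek, Uniform boundary Harnack principle
for rotationally symmetric L\'evy processes in general open sets.
{\it Sci. China Math.} {\bf 55} (2012), 2317--2333. arXiv:1109.5764.

\bibitem{P} W. E. Pruitt, The growth of random walks and L\'evy processes.
{\it Ann. Probab.} {\bf 9} (1981), 948--956.

\bibitem{RS} X. Ros-Oton and J. Serra, The boundary Harnack principle for nonlocal
elliptic operators in non-divergence form. {\it Potential Anal.} {\bf 51} (2019),
315--331. arXiv:1610.05666.

\bibitem{Sa} K. Sato, {\it L\'evy Processes and Infinitely Divisible Distributions}.
Cambridge University Press, Cambridge, 1999.

\bibitem{SW} R. Song and J.-M. Wu, Boundary Harnack principle for symmetric stable
processes. {\it J. Funct. Anal.} {\bf 168} (1999), 403--427.

\end{thebibliography}

\end{document}
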